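\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{On the long-time decay of the polarization\\ in the Gaudin central spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time decay law of the quantum central spin model for an unpolarized bath whose couplings fall off rapidly, as they do in the tail of a bound electron's wavefunction. If $\cN(T)$ bath spins have a coupling of at least $1/T$, we prove that the polarization of the central spin, averaged over a time $T$, lies between two constant multiples of $\cN(T)^{-\kappa}$, with $\kappa=(\sqrt{17}-1)/4$. The same exponent governs the non-decaying fraction of a finite bath and the polarization which survives in a weak magnetic field. For a two-dimensional Gaussian dot the law is $(\ln T)^{-0.7807\ldots}$, in place of the accepted $1/\ln T$. The difference is due to integrability: the Gaudin charges freeze the length of the total spin at every scale, which turns the decay into the survival problem of a random walk in an inverse-square potential.
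\end{abstract}

\section{Introduction}

The central spin model describes a localized electron coupled to the surrounding nuclei by the hyperfine interaction, and is the standard model of decoherence in a quantum dot \cite{mer,klg}. It is also one of Gaudin's integrable magnets \cite{gaudin}. Extracting its dynamics from the exact solution was a principal motivation for the determinant representations of Faribault and Schuricht \cite{fs12}. With them they could sample the eigenstates of baths of several dozen spins. At zero field they found a large non-decaying fraction of the coherence, and they argued that weakly coupled nuclei eventually destroy it \cite{fs13}. The present paper determines the rate at which this happens.

The decay has long been expected to be logarithmic in time, following the simulations of \cite{en,ah}. Chen, Bergman and Balents \cite{cbb} explained it by assuming that, at time $t$, angular momentum has been shared uniformly among the $\cN(t)$ nuclei whose couplings exceed $1/t$. This gives a polarization proportional to $1/\cN(t)$, or $(\ln t)^{-d/\gamma}$ for couplings $\exp[-(|x|/R)^\gamma]$ in $d$ dimensions, and they concluded that integrability does not affect the asymptotics. The rigorous results are lower bounds based on Mazur's inequality \cite{mazur}, due to Uhrig \emph{et al} \cite{uhrig} and Seifert \emph{et al} \cite{seifert}. For $N$ spins with rapidly decreasing couplings, the explicit bound of \cite{uhrig} is of order $1/N$, in apparent agreement with \cite{cbb}. The bounds were however seen not to be tight, and finding the missing conserved quantities was left open. We are not aware of any upper bound, not even of a proof that the averaged polarization tends to zero.

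We prove matching upper and lower bounds for the full quantum problem. They show that the law is $\cN^{-\kappa}$ with $\kappa=(\sqrt{17}-1)/4<1$, so that the prediction $1/\cN$ fails. The couplings may be degenerate, the nuclear spins may have any length, and no non-resonance assumption is made on the spectrum. The proof uses the commuting charges but requires no solution of the Bethe equations.

Section \ref{model} defines the model, states the theorem and explains where the exponent comes from. In Section \ref{add} we estimate the effect of adding a block of spins to the bath. These estimates give the upper bound in Section \ref{upper} and the lower bound in Section \ref{lower}. Section \ref{app} applies the result to quantum dots.

\section{Central spin model}
\label{model}

Let $\vec S_0$ be a spin $\frac12$ and let $\vec S_1,\vec S_2,\ldots$ be spins of a fixed length $\sigma\in\{\frac12,1,\frac32,\ldots\}$. We fix a sequence of couplings $A_1\ge A_2\ge\cdots>0$ and assume that, for some $0<\eta<1$,
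\begin{equation}
A_{k+\lceil k^{1-\eta}\rceil}\le \tfrac12 A_k\qquad\text{for all sufficiently large }k .
\label{hyp}
\end{equation}
Gaussian and exponential wavefunctions in any dimension satisfy this condition (Section \ref{app}). The Hamiltonian for $N$ bath spins in a field $B$ is
\begin{equation}
H=BS_0^z+\sum_{j=1}^N A_j\,\vec S_0\cdot\vec S_j .
\end{equation}
We write $\tau$ for the normalized trace, $\langle X,Y\rangle=\tau(X^\dagger Y)$, $\|X\|_2^2=\langle X,X\rangle$, and $\|X\|$ for the operator norm. If the central spin initially points up and the bath is at infinite temperature, the polarization and its time average are
\begin{equation}
P(t)=4\,\tau\big(e^{\ii Ht}S_0^ze^{-\ii Ht}S_0^z\big),\qquad
\bar P(T)=\frac1T\int_0^\infty e^{-t/T}P(t)\,dt .
\end{equation}
At $B=0$, isotropy makes $P(t)$ equal to the normalized coherence factor of \cite{fs12}, averaged over the bath configurations.

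The $A_j$ are summable by (\ref{decay}) below, so $P(t)$ has a locally uniform limit as $N\to\infty$, which defines the case $N=\infty$. In all cases $P$ is the Fourier transform of an even probability measure $\mu$, and
\begin{equation}
\bar P(T)=\int\frac{d\mu(\omega)}{1+\omega^2T^2}.
\label{spectral}
\end{equation}
The limit $\bar P(\infty)=\mu(\{0\})$ is the non-decaying fraction.

\subsection{Decay law}

Let $\cN(t)=\#\{j\ge1:A_jt\ge1\}$, with $\cN(\infty)=\infty$. The number of spins which take part in the relaxation is limited by the size of the bath, by the time and by the field. We therefore set
\begin{equation}
\nu=\min\big\{N,\ \cN(T),\ \cN(1/|B|)\big\}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Assume (\ref{hyp}). There are constants $C$ and $\nu_0$, depending only on $\sigma$ and on the sequence $(A_j)$, such that for all $N\le\infty$, $0<T\le\infty$ and $B\in\mathbb R$ with $\nu_0\le\nu<\infty$,}
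\begin{equation}
C^{-1}\nu^{-\kappa}\ \le\ \bar P(T)\ \le\ C\,\nu^{-\kappa},\qquad \kappa=\frac{\sqrt{17}-1}{4}.
\label{main}
\end{equation}

\medskip
Because the bounds are uniform, it suffices to prove them for finite $N$ and $T$, and then to let $N\to\infty$ followed by $T\to\infty$. Both are taken finite until Section \ref{app}. The map $\cL=[H,\cdot\,]$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and
\begin{equation}
\bar P(T)=4\langle S_0^z,\Omega S_0^z\rangle,\qquad \Omega=(1+T^2\cL^2)^{-1}.
\label{omega}
\end{equation}
We put $\beta=\kappa-\frac12$. The exponent enters the proof through the equivalent relations
\begin{equation}
2\kappa^2+\kappa=2,\qquad 2\beta^2+3\beta=1 .
\label{quad}
\end{equation}

\subsection{Conserved charges}

For $\alpha>0$ define
\begin{equation}
w_j(\alpha)=\frac{A_j}{A_j+\alpha},\qquad
\vec J(\alpha)=\vec S_0+\sum_{j=1}^Nw_j(\alpha)\vec S_j,\qquad
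K(\alpha)=\Big(\vec J(\alpha)+\frac B\alpha\hat z\Big)^2 .
\end{equation}
Thus $\vec J(\alpha)$ is the total spin of the sites with $A_j\gg\alpha$, with a smooth cutoff. Setting $\epsilon_0=0$, $\epsilon_j=-1/A_j$ and $u=1/\alpha$, we have $K(\alpha)=u^2\,\mathrm S^2(u)$, where
\[
\mathrm S^2(u)=\Big(B\hat z+\sum_{j=0}^N\frac{\vec S_j}{u-\epsilon_j}\Big)^2
\]
is the Gaudin transfer matrix. It satisfies $[\mathrm S^2(u),\mathrm S^2(u')]=0$ \cite{gaudin,fs12}, also for coinciding $\epsilon_j$ by continuity, and its residue at $u=0$ is $2H$. The non-negative operators $K(\alpha)$ therefore commute with each other and with $H$.

We also need the identity
\begin{equation}
[K(\alpha),S_0^z]=[\vec J(\alpha)^2,S_0^z]=\frac2\alpha\,[H,J^z(\alpha)].
\label{key}
\end{equation}
Its first two members equal $2\sum_jw_j[\vec S_0\cdot\vec S_j,S_0^z]$. For the third, conservation of the total $S^z$ and the relation $(1-w_j)A_j=\alpha w_j$ give
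\[
[H,J^z]=-\sum_j(1-w_j)A_j[\vec S_0\cdot\vec S_j,S_j^z]=\alpha\sum_jw_j[\vec S_0\cdot\vec S_j,S_0^z].
\]
Equation (\ref{key}) says that the time average of $S_0^z$ under $H$ alone nearly commutes with every $K(\alpha)$ for which $\alpha T$ is very large. This is why accidental resonances of $H$ will play no role.

\subsection{Origin of the exponent}

The following picture is only a guide and is not used in the proof. When $A_1\gg A_2\gg\cdots$, the charges reduce to the squares of the partial sums $\vec I^{[k]}=\sum_{j=0}^k\vec S_j$ \cite{cfr}. Time averaging then projects $\vec S_0$ successively on $\vec I^{[1]},\vec I^{[2]},\ldots$, so that $\bar P$ is proportional to the mean of $\prod_k\cos^2\theta_k$, where $\theta_k$ is the angle between consecutive partial sums.

At infinite temperature $\vec I^{[k]}$ is a quantum version of a three-dimensional random walk \cite{biane}. At distance $\varrho$ from the origin, a step of variance $v$ per component has $\sin^2\theta\simeq2v/\varrho^2$ on average. The product is thus the survival probability of a walk killed at rate $2/\varrho^2$, a classical functional of the Bessel process \cite{yor}. By (\ref{quad}), $\varrho^{2\kappa}$ is annihilated by $\frac12\nabla^2-2/\varrho^2$. Since $\varrho^2\sim k$, the survival probability is of order $k^{-\kappa}$.

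Averaging the product of cosines \emph{before} squaring it would halve the rate and give $(k^{-1/2})^2$, which is the law of \cite{cbb}. Integrability prevents this averaging, because the length of each partial sum is conserved. The physical couplings are not hierarchical, and the quantity to be computed is itself small, so the proof has to control all corrections in relative terms.

\section{Addition of spins}
\label{add}

An operator \emph{lives on} $[k]$ if it acts only on the spins $0,\ldots,k$. The words scalar and vector refer to global rotations, and for a vector operator we write $|\vec X|^2=\sum_\mu X^{\mu\dagger}X^\mu$. The letter $C$ and the symbol $O(\cdot)$ stand for constants which depend only on $\sigma$ and $(A_j)$, unless another dependence is shown.

\subsection{Partial traces}

Consider $\vec I=\vec I^{[k]}$ and $\vec I'=\vec I^{[k+h]}=\vec I+\vec\Delta$ with $h\ge1$. If an operator $O$ is built from the components of $\vec I$ and from the spins $j>k$, let $\E_a[O]$ be its normalized trace when $\vec I$ is replaced by a single spin of length $\lambda$, where $a=\lambda(\lambda+1)$. By Schur's lemma and the Wigner--Eckart theorem, the normalized partial trace over the spins $j>k$ of such a scalar or vector is
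\begin{equation}
\tau_{>k}\,O=\E_a[O]\Big|_{a=\vec I^2},\qquad
\tau_{>k}\,\vec O=\frac{\E_a[\vec O\cdot\vec I]}{a}\Big|_{a=\vec I^2}\ \vec I .
\label{ptrace}
\end{equation}
Expressions like the second one are read as zero on singlets.

The operators $b=\vec\Delta^2$ and $\vec I\cdot\vec\Delta$ commute, so they are ordinary random variables under $\E_a$. On a multiplet of $\vec\Delta$, the eigenvalues of $\vec I\cdot\vec\Delta$ are bounded by $\sqrt{ab}$ in modulus, with mean $0$ and mean square $ab/3$. Hence
\begin{equation}
\vec I\cdot\vec\Delta=\sqrt{ab}\,\xi,\qquad|\xi|\le1,\qquad\E_a[\xi\,|\,b]=0,\qquad\E_a[\xi^2|\,b]=\tfrac13 ,
\label{xi}
\end{equation}
where $\xi$ is taken uniform on $[-1,1]$ if $ab=0$. The new squared length and the cosine of the angle are
\begin{equation}
a'=\vec I'^2=(\sqrt a+\sqrt b\,\xi)^2+b(1-\xi^2),\qquad
\chi=\frac{\vec I\cdot\vec I'}{\sqrt{aa'}}=\frac{\sqrt a+\sqrt b\,\xi}{\sqrt{a'}},
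\end{equation}
with the convention $\chi=0$ if $aa'=0$. For every $c>0$ it follows that
\begin{equation}
\chi^2\le1-\frac{b(1-\xi^2)}{a'+c}.
\label{cos}
\end{equation}

Two further bounds will be needed. If $\vec D$ is a sum of $\ell$ distinct bath spins with coefficients in $[0,1]$, then
\begin{equation}
\tau\big((\vec D^2)^q\big)\le C_q\,\ell^q,\qquad q=1,2,\ldots,
\label{mom}
\end{equation}
since a monomial in which some site occurs exactly once has zero trace. This applies in particular to $b$. Secondly,
\begin{equation}
\E_a\big[(1+a')^{-1}\big]\le C/h\qquad\text{for all }a .
\label{inv}
\end{equation}
To see this, let $\mathrm{ch}_\lambda$ be the characters of $SU(2)$. The probability that $\vec I'$ has spin $\lambda'$ is
\[
(2\lambda'+1)\int\mathrm{ch}_{\lambda'}\,\frac{\mathrm{ch}_\lambda}{2\lambda+1}\Big(\frac{\mathrm{ch}_\sigma}{2\sigma+1}\Big)^hdg\ \le\ C(2\lambda'+1)^2h^{-3/2},
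\]
because $|\mathrm{ch}_\sigma(g)|\le(2\sigma+1)\exp[-\mathrm{dist}(g,\{\pm1\})^2/C]$ and the group is three-dimensional. The values $\lambda'\le\sqrt h$ thus contribute $O(1/h)$ to (\ref{inv}), and the others contribute at most $1/h$.

\subsection{Separation of scales}

Let $\delta=\eta/14$. For large $k$, iteration of (\ref{hyp}) gives $A_j\le2^{1-(j-k)/\lceil j^{1-\eta}\rceil}A_k$ for all $j\ge k$. If $j-k\ge\frac12k^{1-13\delta}$, then $j-k\ge j^{1-13\delta}/C$. Consequently
\begin{equation}
A_j\le2e^{-j^\delta/C}A_k\qquad\text{for large }k\text{ and }j\ge k+\tfrac12k^{1-13\delta}.
\label{decay}
\end{equation}

We cut the bath into blocks, starting from a large integer $k_0$ which is fixed at the end of Section \ref{lower}. Our constants do not depend on $k_0$, while $\nu_0$ is taken large in terms of $k_0$. Define
\begin{equation}
\begin{gathered}
h_i=\lceil k_i^{1-4\delta}\rceil,\qquad k_{i+1}=k_i+h_i,\qquad \vec I_i=\vec I^{[k_i]},\\
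\ell_i=\lceil k_i^{1-13\delta}\rceil,\qquad m_{i+1}=k_i+2\ell_i,\qquad\alpha_i=A_{k_i+\ell_i},
\end{gathered}
\end{equation}
and $m_0=0$. Then $k_{i+1}\le2k_i$ and $k_i-m_i\ge h_i/4$. Let $M$ be the largest index with $k_{M+1}\le\nu/2$, and put $n=k_M$, so that $\nu/8\le n\le\nu/2$.

For $i\le M$ and $m\le N$, let $K_i^{[m]}$ be the charge $K(\alpha_i)$ of the model with $m$ bath spins and $B=0$. It is a scalar living on $[m]$. We compare it with
\begin{equation}
\tilde K_i=(\vec I_i+\vec D_i)^2,\qquad\vec D_i=\sum_{k_i<j\le m_{i+1}}w_j(\alpha_i)\vec S_j .
\end{equation}
Write $X\approx_kY$ if $\|X-Y\|\le C_pk^{-p}$ for every $p$. This relation tolerates factors polynomial in $k$, and neighbouring scales $k_i$ are interchangeable in it. For $l\le i\le M$ and $m_{i+1}\le m\le N$ we have
\begin{equation}
K_i^{[m]}\approx_{k_i}\tilde K_i,\qquad
K_l^{[m]}\approx_{k_i}K_l^{[N]},\qquad
K(\alpha_i)\approx_nK_i^{[N]},\qquad
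\frac1{\alpha_iT}\approx_n0 .
\label{local}
\end{equation}
Indeed, $1-w_j(\alpha_i)\le\alpha_i/A_{k_i}$ for $j\le k_i$, and $w_j(\alpha_l)\le A_j/\alpha_i$ for $j>m_{i+1}$. By (\ref{decay}), these estimates give $\|J^\mu(\alpha_i)\|\le Ck_i$ and the first two relations. The last two follow from (\ref{decay}) because $|B|\le A_\nu$ and $1/T\le A_\nu$, whereas $\alpha_i\ge A_{k_{M+1}}$.

\subsection{Weight functions}

We now construct a regularized version of the function $\varrho^{2\kappa}$. For $i\le M$ let
\begin{equation}
c_i=k_i^{1-\delta}+\frac{k_i^2}n,\qquad v_i=\frac{\sigma(\sigma+1)}3h_i,\qquad
e_i=k_i^{-9\delta/2},\qquad\varepsilon_i=e_i+\frac{h_i}n ,
\end{equation}
and let $d_i=c_{i+1}-c_i$ for $i<M$. Since $0\le d_i\le Cc_ih_i/k_i$ and $c_i\le2k_i$, these definitions give
\begin{equation}
d_i\le Cv_i,\qquad\frac{d_i^2}{v_ic_i}\le C\varepsilon_i,\qquad
\Big(\frac{v_i}{c_i}\Big)^{3/2}+\Big(\frac{\ell_i}{h_i}\Big)^{1/2}\le Ce_i .
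\label{small}
\end{equation}
From $e_i\le h_ik_i^{-1-\delta/2}$ and $\sum_{i<M}h_i\le n$ we also get
\begin{equation}
\sum_{i\le M}e_i\le Ck_0^{-\delta/2},\qquad\sum_{i<M}\varepsilon_i\le C .
\label{sums}
\end{equation}
With the abbreviations $r=a+c_i$ and $s=a+2c_i$, define for $a\ge0$
\begin{equation}
f_i(a)=s^\kappa+\frac{s^{\kappa+1}}n,\qquad\varphi_i(a)=\sqrt a\;r^\beta,
\end{equation}
and
\begin{equation}
F_i(a)=1-\frac{v_i+\beta d_i}r-2\beta(1-\beta)\frac{v_ic_i}{r^2}\quad(i<M),\qquad F_M(a)=(a+c_M)^\beta .
\label{F}
\end{equation}
Note that $\varphi_i\le f_i$, and that $1\le f_i\le Ck_i^4$ on the spectrum of $\vec I_i^2$. For $i<M$ and large $k_0$ we have $\frac12\le F_i\le1-v_i/r$.

The central estimates concern the step from $k_i$ to $k_{i+1}$. For all $i<M$ and all $a$,
\begin{gather}
\E_a\big[f_{i+1}(a')^2\big]\le Cf_i(a)^2,\label{W1}\\
\E_a\big[\zeta f_{i+1}(a')\big]\le(1+C\varepsilon_i)f_i(a)\quad\text{for }\zeta=\chi^2,\ F_i(a)^2\text{ or }|\chi|F_i(a),\label{W2}\\
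\Big|F_i(a)\,\E_a\big[\chi\,\varphi_{i+1}(a')\big]-\varphi_i(a)\Big|\le Ce_if_i(a).\label{W3}
\end{gather}

To prove them, drop the index $i$ and write $a'+2c_{i+1}=s(1+x)$, where
\[
x=\frac{2\sqrt{ab}\,\xi+b+2d}s>-1 .
\]
Equations (\ref{xi}) and (\ref{mom}), together with $\E_ab=3v$, give
\[
\E_ax=\frac{3v+2d}s,\qquad\E_ax^2=\frac{4av+O(v^2)}{s^2},\qquad\E_a|x|^q\le C_q\Big(\frac vs\Big)^{q/2}.
\]
The last bound implies (\ref{W1}). For $0<p\le2$, the second-order Taylor remainder of $(1+x)^p$ is $O(|x|^3)$ on the whole range $x\ge-1$. Therefore
\begin{equation}
\E_a(1+x)^p=1+p\,\frac{3v+2d}s+2p(p-1)\frac{av}{s^2}+O\big((v/s)^{3/2}\big).
\label{taylor}
\end{equation}

For $\zeta=\chi^2$ and $\zeta=F(a)^2$ we claim that
\begin{equation}
\E_a\big[\zeta(1+x)^\kappa\big]\le\E_a(1+x)^\kappa-\frac{2v}r+Ce .
\label{kill}
\end{equation}
For $F^2$ this follows from $F^2\le1-2v/r+v^2/r^2$ and $\E_a(1+x)^\kappa=1+O(v/s)$. For $\chi^2$ we use (\ref{cos}) and the inequality
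\[
\frac{(1+x)^\kappa}{a'+c}\ge\frac1r\Big(1-|x|-\frac{|a'-a|}r\Big).
\]
The leading term gives $\E_a[b(1-\xi^2)]/r=2v/r$, and the other two are $O((v/r)^{3/2})$ by the Cauchy--Schwarz inequality. This proves (\ref{kill}).

Now insert $a=s-2c$ in (\ref{taylor}) and use (\ref{quad}), $4\kappa(1-\kappa)\le1$ and $1/r\ge1/s+c/s^2$. The terms proportional to $v/s$ cancel, which leaves
\[
\E_a\big[\zeta(1+x)^\kappa\big]\le1+\frac{2\kappa d}s-\frac{vc}{s^2}+Ce\le1+\frac{d^2}{vc}+Ce\le1+C\varepsilon .
\]
For the second term of $f$, the bound $\zeta\le1$ and (\ref{taylor}) give
\[
\frac{s^{\kappa+1}}n\,\E_a\big[\zeta(1+x)^{\kappa+1}\big]\le\frac{s^{\kappa+1}}n+C\,\frac vn\,s^\kappa .
\]
This proves (\ref{W2}) for the first two choices of $\zeta$. The third follows from $2|\chi|F\le\chi^2+F^2$.

Finally, (\ref{W3}) is trivial for $a=0$. For $a>0$ we have
\[
\chi\,\varphi_{i+1}(a')=r^\beta(\sqrt a+\sqrt b\,\xi)(1+y)^\beta,\qquad y=\frac{2\sqrt{ab}\,\xi+b+d}r .
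\]
Expanding to second and to first order respectively,
\begin{align*}
\E_a(1+y)^\beta&=1+\beta\,\frac{3v+d}r+2\beta(\beta-1)\frac{(r-c)v}{r^2}+O(e),\\
\E_a\big[\sqrt b\,\xi\,(1+y)^\beta\big]&=2\beta\sqrt a\,\frac vr+O(e\sqrt r).
\end{align*}
Since $2\beta^2+3\beta=1$, these combine into $\E_a[\chi\varphi_{i+1}(a')]=(2-F)\varphi_i+O(er^\kappa)$. As $F(2-F)=1-O(v^2/c^2)$, we obtain (\ref{W3}).

\section{Upper bound}
\label{upper}

We show that there are operators $Y_0^z,\ldots,Y_{M-1}^z$ and $X_M^z$ such that
\begin{equation}
S_0^z\approx_nX_M^z+\sum_{i<M}[K(\alpha_i),Y_i^z],\qquad
\|Y_i^z\|_2\le C,\qquad\|X_M^z\|_2^2\le Cn^{-\kappa}.
\label{decomp}
\end{equation}
In this display and the next two, the error in $\approx_n$ is measured in $\|\cdot\|_2$ and the constants may depend on $k_0$.

Let us first see why this suffices. Put $\Gamma=\langle S_0^z,\Omega S_0^z\rangle$. The map $[K(\alpha_i),\cdot\,]$ is self-adjoint and commutes with $\Omega$, and $\Omega\cL$ has norm at most $1/(2T)$. By (\ref{key}) and (\ref{local}),
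\[
\big|\langle\Omega S_0^z,[K(\alpha_i),Y_i^z]\rangle\big|
=\frac2{\alpha_i}\big|\langle\Omega\cL J^z(\alpha_i),Y_i^z\rangle\big|\le\frac{Cn}{\alpha_iT}\approx_n0 .
\]
Taking the scalar product of (\ref{decomp}) with $\Omega S_0^z$, whose squared norm is at most $\Gamma$, we find
\[
\Gamma\le C\,\Gamma^{1/2}n^{-\kappa/2}+Cn^{-1}.
\]
This is the upper bound in (\ref{main}).

\subsection{Successive projections}

We construct (\ref{decomp}) by removing off-diagonal terms one scale at a time, as in the Schrieffer--Wolff method \cite{sw}. Let $\Pi_\lambda$ project on the states where $\vec I_i$ has spin $\lambda$. For a vector $\vec X$ living on $[k_i]$, define
\[
\cD_i\vec X=\sum_\lambda\Pi_\lambda\vec X\,\Pi_\lambda,\qquad
\|\vec X\|_{(i)}^2=\tau\big(|\vec X|^2f_i(\vec I_i^2)\big).
\]
The blocks $\Pi_{\lambda'}\vec X\Pi_\lambda$ are orthogonal for this norm, so $\cD_i$ is a contraction.

By the Wigner--Eckart theorem, $\cD_i\vec X=\Lambda\vec I_i$ for a scalar $\Lambda$ living on $[k_i]$. This scalar commutes with $\vec I_i$ and with all later spins. The same theorem at the next scale gives
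\[
\cD_{i+1}\cD_i\vec X=\Lambda\,\frac{\vec I_i\cdot\vec I_{i+1}}{\vec I_{i+1}^2}\,\vec I_{i+1},\qquad\text{so that}\qquad
|\cD_{i+1}\cD_i\vec X|^2=|\cD_i\vec X|^2\chi^2 .
\]
From (\ref{ptrace}), (\ref{W2}) and (\ref{W1}) we conclude that, for some constant $C_1\ge1$,
\begin{equation}
\|\cD_{i+1}\cD_i\vec X\|_{(i+1)}\le(1+C\varepsilon_i)\|\cD_i\vec X\|_{(i)},\qquad
\|\cD_i\vec X\|_{(i+1)}\le C_1\|\cD_i\vec X\|_{(i)} .
\label{lande}
\end{equation}

Starting from $\vec X_0=\vec S_0$, we define recursively
\begin{equation}
\vec X_i=\vec S_0-\sum_{l<i}[K_l^{[m_i]},\vec Y_l],\qquad
\vec Y_i=\sum_{\lambda'\ne\lambda}\frac{\Pi_{\lambda'}\vec X_i\,\Pi_\lambda}{\lambda'(\lambda'+1)-\lambda(\lambda+1)} .
\label{XY}
\end{equation}
Both are vectors. The first lives on $[m_i]$, the second lives on $[k_i]$, and
\begin{equation}
[\vec I_i^2,\vec Y_i]=\vec X_i-\cD_i\vec X_i .
\label{homol}
\end{equation}
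As $\lambda'-\lambda$ is a non-zero integer, each squared denominator in (\ref{XY}) is at least $1+\lambda(\lambda+1)$. Hence
\begin{equation}
\|\vec Y_i\|_{(i)}^2\le\tau\Big(|\vec X_i|^2\,\frac{f_i(\vec I_i^2)}{1+\vec I_i^2}\Big)\le\frac C{h_i}\,\|\vec X_i\|_{(i)}^2 .
\label{Ybound}
\end{equation}
For the second inequality, we trace out the spins $m_i<j\le k_i$, on which $\vec X_i$ does not act and of which there are at least $h_i/4$. Since $f_i$ is increasing and $(1+a')^{-1}$ is decreasing, the mean of their product is at most the product of their means, and (\ref{inv}) applies.

\subsection{Control of the remainders}

Because $\vec Y_i$ is a vector living on $[k_i]$, it commutes with $\vec D_i$, and
\[
[\tilde K_i,\vec Y_i]=[\vec I_i^2,\vec Y_i]-2\ii\,\vec D_i\times\vec Y_i .
\]
Together with (\ref{XY}) and (\ref{homol}) this gives
\begin{equation}
\vec X_{i+1}=\cD_i\vec X_i+2\ii\,\vec D_i\times\vec Y_i-\vec\rho_i,
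\label{step}
\end{equation}
where
\[
\vec\rho_i=[K_i^{[m_{i+1}]}-\tilde K_i,\vec Y_i]+\sum_{l<i}[K_l^{[m_{i+1}]}-K_l^{[m_i]},\vec Y_l].
\]
This expression has at most $k_i$ terms. By (\ref{local}), (\ref{Ybound}) and the polynomial bound on $f_{i+1}$,
\[
\|\vec\rho_i\|_{(i+1)}\le Ce_i\max_{l\le i}\|\vec X_l\|_{(l)} .
\]
For the cross product, the Cauchy--Schwarz inequality with (\ref{mom}) and (\ref{W1}) gives $\E_a[\vec D_i^2f_{i+1}(a')]\le C\ell_if_i(a)$. Using (\ref{ptrace}), (\ref{Ybound}) and (\ref{small}), we obtain
\[
\|\vec D_i\times\vec Y_i\|_{(i+1)}^2\le2\,\tau\big(|\vec Y_i|^2\vec D_i^2f_{i+1}(\vec I_{i+1}^2)\big)
\le C\ell_i\|\vec Y_i\|_{(i)}^2\le Ce_i^2\|\vec X_i\|_{(i)}^2 .
\]

Let $q_i$ be the largest of the numbers $\|\cD_l\vec X_l\|_{(l)}$ and $\|\vec X_l\|_{(l)}/C_1$ with $l\le i$. The last two bounds, inserted in (\ref{step}) and combined with (\ref{lande}), show that $q_{i+1}\le(1+C\varepsilon_i)q_i$. By (\ref{sums}), $q_M\le Cq_0\le Ck_0^2$. All the $\|\vec Y_i\|_{(i)}$ are then bounded, and $f_M\ge n^\kappa$ gives $\|X_M^z\|_2^2\le Ck_0^4n^{-\kappa}$. It remains to replace $K_l^{[m_M]}$ by $K(\alpha_l)$ in the definition of $\vec X_M$, which (\ref{local}) allows. This proves (\ref{decomp}).

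\section{Lower bound}
\label{lower}

For any operator $U\neq0$, (\ref{omega}) and the Cauchy--Schwarz inequality give a finite-time form of Mazur's bound:
\begin{equation}
\bar P(T)\ge\frac{4\,|\langle S_0^z,U\rangle|^2}{\|U\|_2^2+T^2\|[H,U]\|_2^2}.
\label{maz}
\end{equation}
The bound of order $1/N$ in \cite{uhrig} comes from the product of $H$ and the total $S^z$. We multiply that operator by one function of the charges for each scale, and show that the resulting $U$ satisfies
\begin{equation}
T[H,U]\approx_n0,\qquad\|U\|_2^2\le Ck_0^4\,n^\kappa,\qquad|\langle S_0^z,U\rangle|\ge1 .
\label{goal}
\end{equation}
By (\ref{maz}), this proves the lower bound in (\ref{main}).

\subsection{Trial operator}

The total $S^z$ is too large when $N\gg\nu$, so we first need a substitute for it. Let $\alpha=A_{2\nu}$. By (\ref{decay}), $\alpha/A_{\nu+1}\approx_n0$ and $\sum_jw_j(\alpha)\le Cn$. There is an operator $Q$ with
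\begin{equation}
Q\approx_nJ^z(\alpha),\qquad T[H,Q]\approx_n0 .
\label{Q}
\end{equation}
Its choice depends on which term realizes the minimum in the definition of $\nu$.
\begin{itemize}
\item If $\nu=N$, take the total $S^z$. It is conserved, and $1-w_j(\alpha)\le\alpha/A_\nu$ for all $j\le N$.
\item If $\nu=\cN(1/|B|)$, then $|B|>A_{\nu+1}$. Take $Q=J^z(\alpha)+\frac\alpha{2B}\vec J(\alpha)^2$, which is conserved because it differs from $\frac{\alpha}{2B}K(\alpha)$ by a constant.
\item If $\nu=\cN(T)$, then $T<1/A_{\nu+1}$. Take $Q=J^z(\alpha)$, for which (\ref{key}) gives $\|[H,Q]\|\le C\alpha n^2$.
\end{itemize}
With the functions (\ref{F}), our trial operator is
\begin{equation}
U=H\,\Big[\prod_{i=0}^MF_i\big(K(\alpha_i)\big)\Big]\,Q .
\label{U}
\end{equation}
We have $\|H\|\le C$, since $|B|\le A_1$. The bracket commutes with $H$ and has norm at most $Cn$. The first claim in (\ref{goal}) therefore follows from (\ref{Q}).

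For non-negative operators $K$ and $K'$ we have $\|F_i(K)-F_i(K')\|\le C\|K-K'\|$. For $i<M$ this follows from the resolvent identity. For $i=M$ one applies the same identity inside the formula $x^\beta=\frac{\sin\pi\beta}\pi\int_0^\infty t^{\beta-1}\frac x{x+t}\,dt$. The relations (\ref{local}) may thus be used inside the $F_i$. For $0\le i\le M+1$ define
\[
\Phi_i=\prod_{l<i}F_l\big(K_l^{[k_i]}\big),\qquad\vec V_i=\sum_{j=1}^{k_i}A_j\vec S_j ,
\]
and let $\tilde F_i=F_i(\tilde K_i)$ for $i\le M$. The factors of $\Phi_i$ commute with each other, with $\vec I_i$ and with $\vec S_0\cdot\vec V_i$, since they are functions of the charges of one truncated model. From (\ref{local}) and (\ref{decay}),
\begin{equation}
V_{i+1}^z\Phi_{i+1}\approx_{k_i}V_i^z\Phi_i\tilde F_i,\qquad\Phi_{i+1}^2\approx_{k_i}\Phi_i^2\tilde F_i^2 ,
\label{hybrid}
\end{equation}
and
\[
U\approx_n(\vec S_0\cdot\vec V_{M+1})\,\Phi_{M+1}\,(I_{M+1}^z+Z),\qquad Z=\sum_{k_{M+1}<j\le N}w_j(\alpha)S_j^z .
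\]
The operator $Z$ acts on different spins from the other factors, and it has $\tau(Z)=0$ and $\tau(Z^2)\le Cn$. Using the anticommutator $\{S_0^z,\vec S_0\cdot\vec V\}=\frac12V^z$, we arrive at
\begin{align}
\langle S_0^z,U\rangle&=\tfrac14\,\tau\big(V_{M+1}^z\Phi_{M+1}I_{M+1}^z\big)+O(n^{-1}),\label{ov}\\
\|U\|_2^2&\le C\,\tau\big(\Phi_{M+1}^2(\vec I_{M+1}^2+n)\big)+O(n^{-1}).\label{no}
\end{align}

Both traces will be evaluated by removing the blocks one by one, starting from the most weakly coupled. At each step we use
\begin{equation}
\E_a\big[(\tilde F_i-F_i(a))^2\big]\le Ce_i^2F_i(a)^2,\qquad i\le M .
\label{Ftilde}
\end{equation}
To check this, note that $|F_i(x)-F_i(a)|\le F_i(a)|x-a|/r$ for all $x\ge0$. For $i<M$ the left side is in fact at most $C(v_i/c_i)|x-a|/r$, and for $i=M$ this is the inequality $|(1+y)^\beta-1|\le|y|$. Moreover $\tilde K_i-a=2\vec I_i\cdot\vec D_i+\vec D_i^2$ under $\E_a$, so that $\E_a(\tilde K_i-a)^2\le C\ell_ir$ by (\ref{mom}). Since $\ell_i/r\le Ce_i^2$, (\ref{Ftilde}) follows.

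\subsection{Normalization}

Set $\psi_{M+1}(a)=a+n$ and $\psi_i(a)=\E_a[\tilde F_i^2\,\psi_{i+1}(a')]\ge0$. At $i=M$ we have $r\ge n$. Jensen's inequality gives $\E_a\tilde F_M^4\le[\E_a(\tilde K_M+c_M)^2]^{2\beta}\le Cr^{4\beta}$, and $\E_a(a'+n)^2\le Cr^2$. Hence
\[
\psi_M\le Cr^{2\kappa}\le Cn^{\kappa-1}r^{\kappa+1}\le Cn^\kappa f_M .
\]
For $i<M$, a bound $\psi_{i+1}\le\vartheta f_{i+1}$ implies $\psi_i\le(1+C\varepsilon_i)\vartheta f_i$. Indeed, replacing $\tilde F_i^2$ by $F_i(a)^2$ costs at most $Ce_i\vartheta f_i$ by (\ref{Ftilde}) and (\ref{W1}), after which (\ref{W2}) applies. By (\ref{sums}), $\psi_i\le Cn^\kappa f_i$ for all $i\le M$.

Since $\Phi_i$ lives on $[k_i]$, equations (\ref{ptrace}) and (\ref{hybrid}) now give, for $i\le M$,
\[
\tau\big(\Phi_{i+1}^2\psi_{i+1}(\vec I_{i+1}^2)\big)-\tau\big(\Phi_i^2\psi_i(\vec I_i^2)\big)
=\tau\big((\Phi_{i+1}^2-\Phi_i^2\tilde F_i^2)\,\psi_{i+1}(\vec I_{i+1}^2)\big)=O(n^\kappa k_i^{-2}).
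\]
Summing over $i$ and using $\Phi_0=1$, we find that the trace in (\ref{no}) is at most $Ck_0^4n^\kappa$. This is the second claim in (\ref{goal}).

\subsection{Overlap}

Set $\vec G_{M+1}=\vec I_{M+1}$ and $\vec G_i=\tau_{>k_i}(\tilde F_i\vec G_{i+1})$. By (\ref{ptrace}), these vectors have the form
\[
\vec G_i=\frac{g_i(a)}{\sqrt a}\Big|_{a=\vec I_i^2}\,\vec I_i,\qquad
g_{M+1}(a)=\sqrt a,\qquad g_i(a)=\E_a\big[\tilde F_i\,\chi\,g_{i+1}(a')\big].
\]
The $g_i$ are real, since each is the trace of a product of two Hermitian operators. We claim that
\begin{equation}
|g_i-\varphi_i|\le Ck_0^{-\delta/2}f_i,\qquad i\le M .
\label{g}
\end{equation}
Let $\vartheta_i$ be the maximum of $|g_i-\varphi_i|/f_i$ on the spectrum of $\vec I_i^2$. At $i=M$ we have $\E_a[\chi\sqrt{a'}]=\sqrt a$ and $\E_aa'\le Cr$, so (\ref{Ftilde}) gives $\vartheta_M\le Ce_M$. For $i<M$, write
\begin{align*}
g_i-\varphi_i={}&\E_a\big[(\tilde F_i-F_i(a))\chi\,g_{i+1}\big]+F_i(a)\,\E_a\big[\chi\,(g_{i+1}-\varphi_{i+1})\big]\\
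&+\big(F_i(a)\,\E_a[\chi\,\varphi_{i+1}]-\varphi_i\big).
\end{align*}
The first term is at most $Ce_i(1+\vartheta_{i+1})f_i$ in modulus, by (\ref{Ftilde}) and (\ref{W1}). The second is controlled by (\ref{W2}) and the third by (\ref{W3}). Thus $\vartheta_i\le(1+C\varepsilon_i)\vartheta_{i+1}+Ce_i$, and (\ref{sums}) yields (\ref{g}).

In particular $\|G_i^z\|\le Ck_i^4$. By (\ref{hybrid}), consecutive values of $\tau(V_i^z\Phi_iG_i^z)$ then differ by $O(k_i^{-2})$, and (\ref{ov}) becomes
\begin{equation}
\langle S_0^z,U\rangle=\tfrac14\,\tau(V_0^zG_0^z)+O(k_0^{-1}).
\label{ov0}
\end{equation}
The vector $\vec G_0$ is invariant under permutations of the bath spins $1,\ldots,k_0$, so that
\[
\tau(V_0^zG_0^z)=\frac{A_1+\cdots+A_{k_0}}{3k_0}\ \tau\big((\vec I_0-\vec S_0)\cdot\vec G_0\big).
\]
Put $a=\vec I_0^2$. We have $c_0\le2k_0$, $k_0\le n$ and $\tau(a)\ge k_0/C$, while $\tau(a^q)\le C_qk_0^q$ by the argument for (\ref{mom}). Using (\ref{g}) and Jensen's inequality,
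\begin{gather*}
\tau(\vec I_0\cdot\vec G_0)=\tau\big(\sqrt a\,g_0(a)\big)\ge\tau(a^{1+\beta})-Ck_0^{-\delta/2}\tau\big(\sqrt a\,f_0(a)\big)\ge\big(C^{-1}-Ck_0^{-\delta/2}\big)k_0^{1+\beta},\\
|\tau(\vec S_0\cdot\vec G_0)|\le C\,\tau\big(f_0(a)^2\big)^{1/2}\le Ck_0^{1/2+\beta}.
\end{gather*}
For large $k_0$ it follows that $\tau(V_0^zG_0^z)\ge k_0^\beta/C$. None of these constants depends on $k_0$, $N$, $T$ or $B$. We can therefore fix $k_0$ so large that (\ref{ov0}) is at least $1$ in modulus. This establishes (\ref{goal}) and completes the proof of the theorem.

\section{Applications}
\label{app}

Below, $\asymp$ means that the ratio of the two sides stays between two positive constants in the limit considered.

\subsection{Logarithmic decay in a quantum dot}

Place the nuclei at the points $x\in\mathbb Z^d$, with couplings proportional to $\exp[-(|x|/R)^\gamma]$ for some $R,\gamma>0$. The $j$th closest site lies at a distance $\mathrm{const}\cdot j^{1/d}+O(1)$ from the centre. For $\eta<\min(1,\gamma)/d$ and large $k$, the quantity $\ln(A_k/A_{k+\lceil k^{1-\eta}\rceil})$ is therefore at least $k^{\gamma/d-\eta}/C$, so (\ref{hyp}) holds. Since $\cN(T)\asymp(\ln T)^{d/\gamma}$, the theorem gives, for the infinite bath at zero field,
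\begin{equation}
\bar P(T)\asymp(\ln T)^{-\frac{\sqrt{17}-1}4\,\frac d\gamma}\qquad(T\to\infty).
\label{log}
\end{equation}
The exponents for the usual wavefunctions are:
\begin{center}
\begin{tabular}{lcc}
\hline
wavefunction & prediction of \cite{cbb} & equation (\ref{log})\\
\hline
Gaussian, $d=2$ & $1$ & $0.781$\\
Gaussian, $d=3$ & $3/2$ & $1.171$\\
exponential, $d=2$ & $2$ & $1.562$\\
exponential, $d=3$ & $3$ & $2.342$\\
\hline
\end{tabular}
\end{center}
Time averaging preserves any bound by a power of $\ln t$. Hence $P(t)$ itself is not $O((\ln t)^{-d/\gamma})$, and if it obeys an inverse-logarithmic law at all, the exponent must be $\kappa d/\gamma$.

\subsection{Non-decaying fraction}

At $B=0$, if only the $N$ most strongly coupled spins are kept, the non-decaying fraction studied in \cite{fs13,uhrig,seifert} satisfies
\begin{equation}
\bar P(\infty)\asymp N^{-\kappa}\qquad(N\to\infty).
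\end{equation}
Here ever weaker spins are added to a fixed dot. This differs from the limit at a fixed distribution of couplings, in which the fraction stays positive \cite{uhrig}. The operator (\ref{U}) is now exactly conserved, and it saturates Mazur's inequality up to a constant factor. In this regime and to this accuracy, it answers the question of \cite{uhrig} about the missing conserved quantities.

For the infinite bath, any weak field stops the longitudinal decay at a plateau
\begin{equation}
\bar P(\infty)\asymp\cN(1/|B|)^{-\kappa}\qquad(B\to0),
\end{equation}
which is $(\ln(1/|B|))^{-\kappa d/\gamma}$ for the dots above.

\subsection{Spin noise}

For $N=\infty$ and $B=0$, the weight of the noise spectrum below the frequency $\omega$ is
\begin{equation}
\mu([-\omega,\omega])\asymp\cN(1/\omega)^{-\kappa}\qquad(\omega\to0).
\end{equation}
Indeed, (\ref{spectral}) gives $\bar P(T)-(\omega T)^{-2}\le\mu([-\omega,\omega])\le2\bar P(1/\omega)$ for every $T$. Take $k=\cN(1/\omega)$ and $T=1/A_{2k}$. By (\ref{decay}) we have $2k\le\cN(T)\le3k$ and $(\omega T)^{-1}\le A_{2k}/A_{k+1}\approx_k0$, so the theorem bounds both sides.

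\section{Conclusions}

We have shown that the time-averaged polarization of a central spin decays as the power $(\sqrt{17}-1)/4$ of the inverse number of participating bath spins. The exponent is the same whether that number is limited by the time, by the size of the bath or by a weak field. It depends neither on the length of the nuclear spins nor, within condition (\ref{hyp}), on the couplings. The decay is slower than a uniform sharing of angular momentum would give, and the Gaudin charges are responsible for the difference.

The result concerns time averages, and it does not exclude oscillations of $P(t)$ around them. We have not determined the prefactor, nor how the onset of the asymptotic regime depends on the size of the dot. Both would be needed for a comparison with experiments, where dipolar and quadrupolar interactions eventually break integrability. Couplings which decrease only as a power of $j$ violate (\ref{hyp}), and their decay law remains open.

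\end{document}
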